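\documentclass[pre,onecolumn]{revtex4}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{bm}

\begin{document}

\title{Coalescence with bilinear kernels through the gel point: \\ Exact and closed expressions within combinatorial framework}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a finite system of $N$ monomers in which one pair of clusters merges at each time step, with the bilinear kernel $K(i,j)=a+b(i+j)+cij$. This family contains the condensation kernel, $(A+i)(A+j)$, for which the known Bell--polynomial expressions break down after gelation. We show that at every step the state is an exact mixture of Bell--polynomial distributions accompanied by $O(\ln N)$ further clusters on average, and we find a recursion for the mixing weights. A version with a single further cluster gives closed expressions, computable in $O(N^3)$ operations, for the average number of clusters of each size and for its standard deviation. We prove that the errors of the averages, summed over all sizes, never exceed $2+2\ln N$, and that the errors of the standard deviations never exceed $4+4\ln N$. These bounds hold before, at and after the gel point, for all $N$ and all non--negative coefficients, and they extend to arbitrary initial conditions. For the condensation kernel, we also prove that the uncorrected distribution is asymptotically exact in total variation when $t/N<(A+1)/(A+2)$, whereas later its averages are wrong by an amount of order $N$.
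\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

Polymers, aerosols and droplets often grow by irreversible binary mergers,
\begin{equation}
(i)+(j)\stackrel{K(i,j)}{\longrightarrow}(i+j),
\end{equation}
where $(i)$ is a cluster of mass $i$ and the kernel $K$ sets the rate \cite{Aldous}. The classical models of branched polymerization \cite{Stockmayer,Spouge} lead to kernels of the bilinear form
\begin{equation}\label{kernel}
K(i,j)=a+b(i+j)+c\,ij .
\end{equation}
We take $a,b,c\ge0$, not all zero. For $c>0$ the system gels, i.e., one cluster acquires a finite fraction of the total mass.

The deterministic description of such processes rests on rate equations, whose post--gel forms were discussed by Ziff and Stell \cite{ZiffStell}. Their relation to the underlying particle system is well understood in the infinite--volume limit \cite{Norris,Fournier}, and there is an asymptotic theory of fluctuations around that limit \cite{vanDongen,Kolokoltsov}. These results describe leading orders in the system size.

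A system of given size is described by the stochastic model of Marcus and Lushnikov \cite{Marcus,Lushnikov78}. Two families of kernels have exact solutions of product form. One is $K=a+b(i+j)$ \cite{Hendriks,Berestycki}. The other is $K=if(j)+jf(i)$, solved in continuous time \cite{Lushnikov78,Buffet}. It includes the product kernel, for which the post--gel phase \cite{Lushnikov04}, arbitrary initial conditions \cite{Fronczak19} and rare events \cite{Goutham} have been treated. Granovsky and Kryvoshaev \cite{Granovsky} proved that no other kernel has a product--form distribution at fixed continuous time. The kernel~(\ref{kernel}) with $ac>0$ belongs to neither family.

\begin{center}
$\diamondsuit$
\end{center}

In the combinatorial approach \cite{Fronczak18,Lepek19}, time $t$ is the number of mergers, and the cluster statistics are expressed by partial Bell polynomials. \L epek, Fronczak and Fronczak \cite{Lepek20} applied it to $K=A+i+j$ and to the condensation kernel,
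\begin{equation}\label{cond}
K(i,j)=(A+i)(A+j),\qquad A\ge0,
\end{equation}
which is Eq.~(\ref{kernel}) with $(a,b,c)=(A^2,A,1)$. They obtained expressions for the average number of clusters of size $s$, $\langle n_s\rangle$, and for its standard deviation, $\sigma_s$. Their simulations agreed with these expressions except in the post--gel phase of the kernel~(\ref{cond}). They asked why the method is exact for some kernels only, and whether it can be modified to cover the post--gel phase and arbitrary initial conditions.

Leyvraz \cite{Leyvraz} later showed that the Bell--polynomial expressions do not solve the rate equations for a generic kernel. For the product kernel he found that they are inexact at finite $N$, and that after gelation they give Stockmayer's solution, while the process itself is expected to follow Flory's. He conjectured that the full probability distribution becomes correct as $N\to\infty$ before the gel point and fails to do so after it. To our knowledge, no corrected expressions have been given.

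\begin{center}
$\diamondsuit$
\end{center}

Here we supply them for the whole family~(\ref{kernel}). The results are the following.

(i) For all $N$ and $t$, the distribution of the system is given exactly by Eq.~(\ref{exact}). An accuracy $N^{-p}$, for any fixed $p$, is reached in $e^{O(\ln^2N)}$ operations. The master equation has $e^{\Theta(\sqrt N)}$ states.

(ii) The closed expressions~(\ref{final1})--(\ref{final3}) need $O(N^3)$ operations. Denoting their values by a tilde, we have at every step
\begin{equation}\label{main}
\sum_s\big|\langle n_s\rangle-\langle\tilde n_s\rangle\big|\le2+2\ln N,
\qquad
\Big(\sum_s(\sigma_s-\tilde\sigma_s)^2\Big)^{1/2}\le4+4\ln N .
\end{equation}

(iii) Both solutions extend to arbitrary initial conditions, with the same error bounds.

(iv) For the kernel~(\ref{cond}), the distribution used in \cite{Lepek20} is asymptotically exact in total variation for $t/N<(A+1)/(A+2)$. Beyond that value it is asymptotically singular to the true one, and its error in $\langle n_1\rangle$ is of order $N$. The case $A=0$ proves Leyvraz's conjecture.

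The starting idea comes from random graphs, where the components without cycles form a uniform random forest once their number and total size are given. This classical fact is exploited, for example, by Martin and Yeo \cite{MartinYeo} and in the frozen random graph of Contat and Curien \cite{Contat}. We find its counterpart for bilinear kernels. The bounds~(\ref{main}) then follow from an estimate on the number of exceptional clusters and from a coupling that remains stable through gelation.

Section~\ref{SecForm} fixes the notation. Section~\ref{SecDer} derives the exact solution, the closed one, and the coupling between them. Section~\ref{SecComp} collects the final expressions and compares them, and the uncorrected ones, to the true process. Section~\ref{SecSum} discusses the limitations. The Appendix contains the cluster weights for arbitrary initial masses and the proof of (iv).

\section{Essentials of combinatorial formalism}\label{SecForm}

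\subsection{System state}

Until Section~\ref{SecInit}, the system starts from $N\ge2$ labelled monomers. After $t$ steps its state is a partition $\pi$ of the monomers into $k=N-t$ clusters, $n_s$ of which have mass $s$. In the next step, a given pair of clusters of masses $i$ and $j$ merges with probability $K(i,j)/R(\pi)$, where $R(\pi)$ is the sum of $K$ over all pairs of clusters. We write $P_t(\pi)$ for the distribution after $t$ steps.

Equivalently, each pair merges at rate $K(i,j)$ in continuous time, and the system is observed just after its $t$th merger. We call this the true process.

\subsection{Cluster weights}

The weights used in \cite{Lepek19,Lepek20} are defined by $\omega_1=1$ and
\begin{equation}\label{omega}
(s-1)\,\omega_s=\frac12\sum_{h=1}^{s-1}\binom sh K(h,s-h)\,\omega_h\,\omega_{s-h}.
\end{equation}
For the condensation kernel, the solution found in \cite{Lepek20} can be written as
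\begin{equation}\label{omegacond}
\omega_s=(A+1)^s\prod_{h=3}^{s}\Big(s+\frac{hA}{2}\Big),\qquad s\ge2 .
\end{equation}

Let $\eta$ be a family of $\ell$ disjoint clusters of total mass $M$, and let $w(\eta)$ be the product of their weights. Summing Eq.~(\ref{omega}) over the clusters of $\eta$ gives
\begin{equation}\label{split}
\sum_{\eta'}K(h,h')\,w(\eta')=(M-\ell)\,w(\eta),
\end{equation}
where $\eta'$ runs over the families obtained by splitting one cluster of $\eta$ in two, and $h,h'$ are the masses of the two parts.

A history is a sequence of $t$ mergers, and we denote by $K_0,\dots,K_{t-1}$ the kernel values along it. By induction, Eq.~(\ref{split}) implies
\begin{equation}\label{hist}
\sum_{\text{histories ending in }\pi}\ \prod_{j=0}^{t-1}K_j=t!\,w(\pi).
\end{equation}

\subsection{Partial Bell polynomials}

The partial Bell polynomial $B_{M,\ell}=B_{M,\ell}(\{\omega_s\})$ is the sum of $w(\eta)$ over all partitions $\eta$ of $M$ monomers into $\ell$ clusters. It vanishes if there is no such partition, $B_{0,0}=1$, and for $M\ge1$
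\begin{equation}\label{bellrec}
B_{M,\ell}=\sum_{s=1}^{M}\binom{M-1}{s-1}\omega_s\,B_{M-s,\ell-1}.
\end{equation}
Choosing $j$ distinct clusters of mass $s$ in order, we obtain
\begin{equation}\label{I}
I^{(j)}_s(M,\ell)\equiv\sum_\eta n_s(n_s-1)\cdots(n_s-j+1)\,w(\eta)
=\frac{M!\;\omega_s^{\,j}}{(s!)^j\,(M-js)!}\,B_{M-js,\ell-j},
\end{equation}
which is zero for $js>M$. In particular, $I^{(0)}_s=B_{M,\ell}$. The expressions of \cite{Lepek20} are the moments of the distribution
\begin{equation}\label{bell}
P^{\rm B}_t(\pi)=\frac{w(\pi)}{B_{N,k}},\qquad\text{for which}\qquad
\langle n_s\rangle^{\rm B}=\frac{I^{(1)}_s(N,k)}{B_{N,k}} .
\end{equation}
We refer to them as uncorrected.

\subsection{Total rate}

Summing Eq.~(\ref{kernel}) over all pairs of clusters, we find
\begin{equation}\label{R}
R(\pi)=D_t-\sum_sn_s\,\varphi(s),\qquad
D_t=a\binom k2+b(k-1)N+c\binom N2,\qquad
\varphi(s)=c\binom s2 .
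\end{equation}
The probability of a history is $\prod_jK_j/R_j$, where $R_j$ is the total rate after $j$ steps. If $c=0$, the denominators are the same for all histories, and Eq.~(\ref{hist}) gives $P_t=P_t^{\rm B}$. This is the known exact case \cite{Hendriks}. If $c>0$, the denominators depend on the history, and Eq.~(\ref{bell}) neglects this dependence. However, it enters Eq.~(\ref{R}) only through a sum over single clusters, which we can compensate.

\section{Deriving solutions}\label{SecDer}

\subsection{Marked clusters and exact solution}\label{SecExact}

We add marks to the true process. At the start, one uniformly chosen monomer is marked. An unmarked cluster of mass $s$ becomes marked spontaneously at rate $\varphi(s)$. The product of a merger is marked if at least one of the two partners was. The marks have no effect on the mergers.

Consider a marked state after $t$ mergers. Let $\bm m=(m_1,\dots,m_r)$ be the unordered list of the masses of the marked clusters, and let $G=\sum_im_i$. The unmarked clusters form a family $\eta$, with $\ell=k-r$ members and mass $M=N-G$. By Eq.~(\ref{R}), the total rate of mergers and markings is
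\begin{equation}\label{Lambda}
\Lambda_t(\bm m)=D_t-\sum_{i=1}^r\varphi(m_i).
\end{equation}
It is positive for $t\le N-2$ and does not depend on $\eta$.

We claim that there are numbers $V_t(\bm m)$ and $W_t(\bm m)$ with two properties. The probability that the $t$th merger produces a given marked state is $V_t(\bm m)w(\eta)$. For $t\le N-2$, the expected time spent in that state is $W_t(\bm m)w(\eta)$.

For $t=0$, the first quantity is the initial probability. Hence $V_0(\bm m)=1/N$ for $\bm m=(1)$, and $V_0(\bm m)=0$ otherwise. We set $V_t=W_t=0$ for the empty list and for lists which belong to no marked state with $k$ clusters. The proof is by induction on $t$ and, at fixed $t$, on $r$. It uses the fact that the probability of a transition equals its rate times the expected time spent in the state it leaves.

The $t$th merger can produce the state in three ways. First, two unmarked clusters may have merged. By Eq.~(\ref{split}), these transitions contribute $(M-\ell)W_{t-1}(\bm m)w(\eta)$, where $M-\ell=t-G+r$. Second, the $i$th marked cluster may have arisen from an unmarked part of mass $h$ and a marked part of mass $m_i-h$. There are $\binom{m_i}h$ such divisions, and the unmarked family of the preceding state has weight $\omega_hw(\eta)$. Third, both parts may have been marked. Then the divisions are unordered and the weight is $w(\eta)$. Every contribution is thus proportional to $w(\eta)$, and
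\begin{multline}\label{V}
V_t(\bm m)=(t-G+r)\,W_{t-1}(\bm m)\\
+\sum_{i=1}^r\sum_{h=1}^{m_i-1}\binom{m_i}{h}K(h,m_i-h)
\Big[\omega_h\,W_{t-1}(\bm m^i,m_i-h)+\tfrac12W_{t-1}(\bm m^i,h,m_i-h)\Big],
\end{multline}
where $\bm m^i$ is the list $\bm m$ without its $i$th entry.

The only other way into the state is the spontaneous marking of one of its marked clusters. No state is visited twice, because each event either lowers $k$ or adds a mark at fixed $k$. A visit lasts $1/\Lambda_t(\bm m)$ on average. Therefore,
\begin{equation}\label{W}
\Lambda_t(\bm m)\,W_t(\bm m)=V_t(\bm m)+\sum_{i=1}^r\varphi(m_i)\,\omega_{m_i}\,W_t(\bm m^i),
\end{equation}
which completes the induction. Summing over the possible marks, we obtain the exact distribution,
\begin{equation}\label{exact}
P_t(\pi)=\sum_{\emptyset\ne\mathcal M\subseteq\pi}V_t\big(\bm m(\mathcal M)\big)\,w(\pi\setminus\mathcal M),
\end{equation}
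where $\bm m(\mathcal M)$ lists the masses of the clusters in $\mathcal M$. Given the marked clusters, the unmarked ones have exactly the distribution~(\ref{bell}), with $(N,k)$ replaced by $(M,\ell)$.

\subsection{Number of marked clusters}\label{SecMarks}

Equation~(\ref{exact}) is useful because marked clusters are few. Let $X$ be the number of spontaneous markings so far, so that $r\le1+X$. The reason why $X$ stays small is that frequent marking requires large unmarked clusters, and such clusters also make $G$ grow quickly.

Fix $\gamma>0$, put $z=1+2\gamma$, and define
\begin{equation}
Y=z^XG^{-\gamma}.
\end{equation}
This quantity changes only when an unmarked cluster joins the marked ones. Let that cluster have mass $s$, and put $x=s/G$. It merges with a marked cluster at a total rate $\sum_iK(m_i,s)\ge csG$, which multiplies $Y$ by $(1+x)^{-\gamma}$. It is marked spontaneously at rate $\varphi(s)$, which multiplies $Y$ by $z(1+x)^{-\gamma}$. Its contribution to the drift of $Y$, divided by $Y$, is therefore at most
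\begin{equation}\label{drift}
csG\big[(1+x)^{-\gamma}-1\big]+\varphi(s)\big[z(1+x)^{-\gamma}-1\big].
\end{equation}
The first bracket is negative. If the second is not positive, the whole expression is non--positive. Otherwise we use $\varphi(s)\le cs^2/2=csGx/2$ to bound it by
\begin{equation}
csG\,(1+x)^{-\gamma}\Big[1+\frac x2+\gamma x-\Big(1+\frac x2\Big)(1+x)^\gamma\Big].
\end{equation}
This is non--positive as well, since
\begin{equation}
(1+x)^\gamma\ge1+\gamma\ln(1+x)\ge1+\frac{\gamma x}{1+x/2}.
\end{equation}

Thus $Y$ is a supermartingale along the finite sequence of events, and initially $Y\le1$. After any given number of mergers we have
\begin{equation}\label{super}
\big\langle(1+2\gamma)^XG^{-\gamma}\big\rangle\le1 .
\end{equation}
Differentiating at $\gamma=0$, and separately taking $z=e$ and using $G\le N$, we obtain
\begin{equation}\label{Xbounds}
\langle X\rangle\le\tfrac12\langle\ln G\rangle\le\tfrac12\ln N,
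\qquad
\langle e^X\rangle\le N^{(e-1)/2}\le N .
\end{equation}
The function $y\mapsto e^{\sqrt y}$ is convex for $y\ge1$. Jensen's inequality, applied to $y=(X+1)^2$, then gives
\begin{equation}\label{X2}
\big\langle(X+1)^2\big\rangle^{1/2}\le\ln\langle e^{X+1}\rangle\le1+\ln N .
\end{equation}

Now truncate Eqs.~(\ref{V}) and~(\ref{W}) by setting $V_t=W_t=0$ for $r>\rho$. The induction of Section~\ref{SecExact} shows that the truncated recursion counts exactly those realizations in which $r$ has never exceeded $\rho$. Consequently, the truncated Eq.~(\ref{exact}) is a lower bound on each $P_t(\pi)$, and the total probability that it misses is at most
\begin{equation}\label{trunc}
\Pr(X\ge\rho)\le Ne^{-\rho}.
\end{equation}
For $\rho=\lceil(p+1)\ln N\rceil$ this is at most $N^{-p}$. There are at most $(N+1)^\rho$ lists, and each update takes $O(\rho N)$ operations. For fixed $p$ the total cost is $e^{O(\ln^2N)}$, as stated in (i).

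\subsection{Single--gel process}\label{SecGel}

To reach a polynomial cost, we replace the marked clusters by a single one. In the single--gel process, one uniformly chosen monomer is called the gel at the start. Clusters other than the gel merge with each other at rates $K$. A cluster of mass $s$ joins the gel, of mass $G$, at the rate
\begin{equation}\label{Kgel}
K(G,s)+\varphi(s).
\end{equation}
We call the second term the extra channel. Every event lowers the number of clusters by one and counts as a step. We denote the cluster numbers of this process, the gel included, by $\tilde n_s$.

The total rate is $\Lambda_t(G)=D_t-\varphi(G)$, which again does not depend on the family $\eta$ of the remaining clusters. The argument of Section~\ref{SecExact} applies with only two kinds of preceding states: either two clusters merged outside the gel, or the gel absorbed a cluster. It shows that a state with a given gel of mass $G$ has probability $f_t(G)w(\eta)$ after $t$ steps, where $f_0(1)=1/N$ and, for $1\le G\le t+1$,
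\begin{equation}\label{f}
f_t(G)=(t-G+1)\,u_{t-1}(G)+\sum_{s=1}^{G-1}\binom Gs\omega_s\big[K(G-s,s)+\varphi(s)\big]\,u_{t-1}(G-s).
\end{equation}
Here $u_t(G)=f_t(G)/\Lambda_t(G)$ for $G\le t+1$, and $u_t(G)=0$ otherwise.

Let $X_t$ be the number of uses of the extra channel in the first $t$ steps. The estimate~(\ref{drift}) holds unchanged, because $K(G,s)\ge csG$. Hence Eqs.~(\ref{super})--(\ref{X2}) are valid for $X_t$, with $G$ the gel mass at step $t$.

\subsection{Coupling of two processes}\label{SecCoupling}

We now run the true process and the single--gel process together in continuous time. We keep track of a family of clusters, called shared, which are present in both processes and do not include the gel. The other monomers, $\Gamma$ in number, form $r$ unshared clusters in the true process and $r'$ in the single--gel process. At the start all monomers except the gel are shared, so $r=r'=1$.

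Leave the extra channel aside for the moment. By bilinearity, a shared cluster of mass $s$ merges with unshared clusters at the total rates
\begin{equation}\label{nu}
\nu=(a+bs)\,r+(b+cs)\,\Gamma,\qquad\nu'=(a+bs)\,r'+(b+cs)\,\Gamma
\end{equation}
in the two processes. It does not matter how the mass $\Gamma$ is divided, and in particular whether it contains a giant cluster. The joint evolution has four rules.

(1) Two shared clusters merge in both processes at rate $K$. The product is shared.

(2) At rate $\min(\nu,\nu')$, a shared cluster merges with an unshared one in both processes. At rate $|\nu-\nu'|$, it does so only in the process with the larger rate, and in the other process it stays intact but ceases to be shared. In each process the partner is chosen with probability proportional to $K$, and the product is unshared.

(3) At rate $\varphi(s)$, a shared cluster joins the gel through the extra channel. In the true process it stays intact but ceases to be shared.

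(4) Events involving only unshared clusters, including uses of the extra channel, occur independently in the two processes at their own rates.

Each process has the correct transition rates in every joint state, so this is a coupling.

Consider $\max(r,r')$. Rule (1) and the first part of rule (2) change neither $r$ nor $r'$. Rule (4) only lowers them. By Eq.~(\ref{nu}), the second part of rule (2) acts only when $r\ne r'$, and it raises the smaller of the two by one. Thus the maximum can increase only under rule (3), and then by one. Just after the $t$th step of the single--gel process we therefore have
\begin{equation}
1\le\min(r,r')\le\max(r,r')\le1+X_t .
\end{equation}

At that instant, the cluster numbers of the two processes differ by at most $r+r'$ in the norm $\sum_s|\cdot|$. The total numbers of clusters differ by $|r-r'|$, so the true process is $|r-r'|$ steps away from its own $t$th step. Each step changes its cluster numbers by at most $3$ in the same norm. Since $r+r'+3|r-r'|=4\max(r,r')-2\min(r,r')$, we conclude that
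\begin{equation}\label{path}
\sum_s\big|n_s(t)-\tilde n_s(t)\big|\le4X_t+2\qquad\text{for all }0\le t\le N-1 .
\end{equation}

\section{Theoretical results compared to true process}\label{SecComp}

\subsection{Final expressions for monodisperse initial conditions}

We begin with the exact moments. Let $\mu_s$ be the number of entries of $\bm m$ equal to $s$. The marked clusters can be chosen in
\begin{equation}
\mathcal N(\bm m)=\frac{N!}{(N-G)!\,\prod_im_i!\,\prod_s\mu_s!}
\end{equation}
ways. Equations~(\ref{I}) and~(\ref{exact}) then give
\begin{align}
\langle n_s\rangle&=\sum_{\bm m}\mathcal N(\bm m)V_t(\bm m)\Big[I_s^{(1)}+\mu_sI_s^{(0)}\Big],\label{exact1}\\
\langle n_s(n_s-1)\rangle&=\sum_{\bm m}\mathcal N(\bm m)V_t(\bm m)\Big[I_s^{(2)}+2\mu_sI_s^{(1)}+\mu_s(\mu_s-1)I_s^{(0)}\Big],\label{exact2}
\end{align}
where each $I_s^{(j)}$ is evaluated at $(N-G,k-r)$.

For the single--gel process the sums run over one variable, and we obtain the closed expressions
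\begin{align}
\langle\tilde n_s\rangle&=\sum_{G=1}^{t+1}\binom NG f_t(G)\Big[I^{(1)}_s(N-G,k-1)+\delta_{G,s}\,B_{N-G,k-1}\Big],\label{final1}\\
\langle\tilde n_s(\tilde n_s-1)\rangle&=\sum_{G=1}^{t+1}\binom NG f_t(G)\Big[I^{(2)}_s(N-G,k-1)+2\delta_{G,s}\,I^{(1)}_s(N-G,k-1)\Big],\label{final2}\\
\tilde\sigma_s&=\sqrt{\langle\tilde n_s(\tilde n_s-1)\rangle+\langle\tilde n_s\rangle-\langle\tilde n_s\rangle^2}.\label{final3}
\end{align}
The coefficients $f_t(G)$ come from Eq.~(\ref{f}), and the Bell polynomials are the same as in the uncorrected formula. For the condensation kernel, one uses the weights~(\ref{omegacond}), $\varphi(s)=\binom s2$, and
\begin{equation}
\Lambda_t(G)=A^2\binom k2+A(k-1)N+\binom N2-\binom G2 .
\end{equation}
The tables of $B_{M,\ell}$ and $f_t(G)$ have $O(N^2)$ entries, each a sum of $O(N)$ terms. All sizes and all steps together thus take $O(N^3)$ arithmetic operations.

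It remains to prove the bounds~(\ref{main}). Averaging Eq.~(\ref{path}) and using Eq.~(\ref{Xbounds}), we have
\begin{equation}\label{meanerr}
\sum_s\big|\langle n_s\rangle-\langle\tilde n_s\rangle\big|\le2+2\langle\ln G\rangle\le2+2\ln N .
\end{equation}
The middle expression can be evaluated from the gel mass distribution, $\binom NGf_t(G)B_{N-G,k-1}$. Next, the triangle inequality for standard deviations gives $(\sigma_s-\tilde\sigma_s)^2\le\langle(n_s-\tilde n_s)^2\rangle$. Summing over $s$ and using Eqs.~(\ref{path}) and~(\ref{X2}), we find
\begin{equation}
\Big(\sum_s(\sigma_s-\tilde\sigma_s)^2\Big)^{1/2}\le\big\langle(4X_t+2)^2\big\rangle^{1/2}\le4+4\ln N .
\end{equation}
This proves (ii). For $c=0$ the extra channel is absent, and Eqs.~(\ref{final1})--(\ref{final3}) are exact.

\subsection{Final expressions for arbitrary initial conditions}\label{SecInit}

Suppose that the system starts from $N_0$ labelled clusters, called seeds, with arbitrary positive integer masses adding up to $N$. Now $k=N_0-t$. A cluster is a set $C$ of $|C|$ seeds, with mass $m(C)$. Its weight is $1$ for a single seed, and otherwise it is defined by
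\begin{equation}\label{omegaC}
(|C|-1)\,\omega(C)=\sum_{\{C',C''\}}K\big(m(C'),m(C'')\big)\,\omega(C')\,\omega(C''),
\end{equation}
where the sum is over unordered divisions of $C$ into two non--empty parts. Equation~(\ref{split}) holds with $M$ replaced by the number of seeds in $\eta$. Equations~(\ref{hist}) and~(\ref{R}) are unchanged. We mark one uniformly chosen seed at the start.

The induction of Section~\ref{SecExact} then goes through with three replacements. The functions $V_t$ and $W_t$ depend on the marked sets $C_1,\dots,C_r$. The factor $t-G+r$ becomes $t-\sum_i(|C_i|-1)$. The binomial sums become sums over proper non--empty subsets of $C_i$. In the same way, for a gel consisting of the set $\mathcal G$, Eq.~(\ref{f}) becomes
\begin{equation}\label{fC}
f_t(\mathcal G)=(t-|\mathcal G|+1)\,u_{t-1}(\mathcal G)
+\sum_{\emptyset\ne C\subsetneq\mathcal G}\omega(C)\Big[K\big(m(\mathcal G\setminus C),m(C)\big)+\varphi\big(m(C)\big)\Big]u_{t-1}(\mathcal G\setminus C).
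\end{equation}
Here $f_0=1/N_0$ on single seeds, and $u_t(\mathcal G)=f_t(\mathcal G)/\Lambda_t(m(\mathcal G))$ for $|\mathcal G|\le t+1$ and zero otherwise.

The Bell polynomial is replaced by $Z_\ell(S)$, the sum of $w(\eta)$ over the partitions of a set $S$ of seeds into $\ell$ clusters. It obeys $Z_\ell(S)=\sum_C\omega(C)Z_{\ell-1}(S\setminus C)$, where $C$ runs over the subsets of $S$ containing a fixed seed. With $S$ denoting the complement of $\mathcal G$, we have
\begin{equation}\label{finalC}
\langle\tilde n_s\rangle=\sum_{\mathcal G}f_t(\mathcal G)\Big[\sum_{C\subseteq S,\ m(C)=s}\omega(C)\,Z_{k-2}(S\setminus C)+\delta_{m(\mathcal G),s}\,Z_{k-1}(S)\Big].
\end{equation}
The second factorial moment is obtained by selecting two clusters instead of one.

Sections~\ref{SecMarks} and~\ref{SecCoupling} use only the masses of clusters and the inequalities $1\le G\le N$. Hence the bounds~(\ref{main}) and~(\ref{trunc}) hold with the same constants, which proves (iii). If the seeds have $d$ distinct masses, all the quantities depend on a set only through the number of seeds of each mass in it. The cost of Eq.~(\ref{finalC}) is then polynomial in $N_0$ for fixed $d$.

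For the two kernels of \cite{Lepek20}, the weights are explicit. If $C$ consists of $q\ge2$ seeds of masses $v_1,\dots,v_q$ and has total mass $m$, then (see the Appendix)
\begin{align}
\omega(C)&=\prod_{i=1}^q(v_i+A)\prod_{h=3}^q\Big(m+\frac{hA}2\Big)&&\text{for }K=(A+i)(A+j),\label{wC1}\\
\omega(C)&=\prod_{h=2}^q\Big(m+\frac{hA}2\Big)&&\text{for }K=A+i+j.\label{wC2}
\end{align}
In the second case $c=0$, so $P_t(\pi)=t!\,w(\pi)/\prod_{j<t}D_j$ exactly, for any initial state.

\subsection{Range of validity of uncorrected expressions}

Let us return to monomers and to the kernel~(\ref{cond}). Fix $A\ge0$ and $0<\theta<1$, put $t=\lfloor\theta N\rfloor$, and let
\begin{equation}
\theta_c=\frac{A+1}{A+2},\qquad\Delta_N=\frac12\sum_\pi\big|P_t(\pi)-P^{\rm B}_t(\pi)\big| .
\end{equation}
The value $\theta_c$ is the classical gel point \cite{Stockmayer}, expressed as the number of mergers per monomer. In the Appendix we prove that, as $N\to\infty$,
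\begin{align}
&\Delta_N\to0&&\text{for }\theta<\theta_c,\label{pre}\\
&\Delta_N\to1\quad\text{and}\quad\liminf\frac{\langle n_1\rangle-\langle n_1\rangle^{\rm B}}{N}>0&&\text{for }\theta>\theta_c.\label{post}
\end{align}
After gelation, therefore, the correction lowers the error of the averages from order $N$ to at most $2+2\ln N$.

Equation~(\ref{post}) applies to every $A$. The latest stage examined in \cite{Lepek20} for this kernel was $t/N=0.9$. It lies beyond $\theta_c$ for $A=0$ and $A=3$, where discrepancies were reported. It lies before $\theta_c$ for $A\ge10$, where none were seen.

\section{Discussion and conclusion}\label{SecSum}

We have extended the combinatorial description of bilinear kernels to all stages of the process and to arbitrary initial conditions. The Bell--polynomial distribution is exact when the total rate depends only on the number of clusters. For $c>0$ it does not, but the distribution remains exact for the unmarked clusters, which on average are all but at most $1+\frac12\ln N$ of them. The post--gel failure of the uncorrected formula comes from assigning the whole mass $N$ to this distribution, when the few marked clusters hold a finite fraction of it.

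The two solutions have different limitations. The exact one is a recursion, and we have not found a way to evaluate it in polynomial time. The closed one is polynomial, but its guarantee is an absolute bound on cluster numbers. It gives no relative accuracy for rare sizes or for the last $O(\ln N)$ steps. It determines the average mass held in clusters larger than $s_0$ to within $s_0(2+2\ln N)$, but we do not claim that it gives the distribution of the largest cluster near the gel point. Such quantities require the exact solution, or its truncation with the bound~(\ref{trunc}). All the results are analytical, and no simulations were performed.

Some questions remain. Can the logarithm in Eq.~(\ref{main}) be removed at polynomial cost? What is the limit of $\Delta_N$ at the gel point itself? Both Eq.~(\ref{R}) and Eq.~(\ref{nu}) rely on bilinearity, so other kernels would need a further idea.

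\section*{Appendix}

\subsection*{Weights for arbitrary initial masses}

The count below is of the type introduced by Stockmayer \cite{Stockmayer}. First take the condensation kernel with $A=2$, and give the $i$th seed $v_i+2$ labelled bonding sites. A tree of seeds with mass $m$ has $m+2$ free sites, so $K$ counts the possible bonds between two trees. The sum of $\prod_jK_j$ over the histories of $C$ is $(q-1)!\,\omega(C)$, and it counts site--labelled trees with ordered bonds. Hence $\omega(C)$ is the number of site--labelled trees.

There are $(q-2)!/\prod_i(d_i-1)!$ trees with degrees $d_i$. Assigning the sites and using Vandermonde's identity, we obtain
\begin{equation}
\omega(C)=(q-2)!\prod_i(v_i+2)\sum_{\sum_i(d_i-1)=q-2}\ \prod_i\binom{v_i+1}{d_i-1}
=\prod_i(v_i+2)\prod_{h=3}^q(m+h).
\end{equation}
Both sides of Eq.~(\ref{wC1}) are homogeneous polynomials of degree $2q-2$ in $v_1,\dots,v_q,A$. They agree for $A=2$ and all positive integers $v_i$, so they are identical.

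Finally, $(m+A)\,\omega(C)/\prod_i(v_i+A)$ equals $1$ on single seeds and satisfies Eq.~(\ref{omegaC}) with $K=A+i+j$. This gives Eq.~(\ref{wC2}).

\subsection*{Uncorrected distribution before gel point}

Here and in the next subsection, pairs merge at rates $K/N$ in a continuous time $\tau$, and $\kappa=k/N$.

By Eq.~(\ref{hist}), $P^{\rm B}_t$ is obtained by giving each history a probability proportional to $\prod_jK_j$. Relative to the true distribution of histories, this has the density $L/\langle L\rangle$, where
\begin{equation}\label{L}
L=\prod_{j=0}^{t-1}\frac{R_j}{D_j}=\prod_{j=0}^{t-1}\Big(1-\frac{N(\chi_2(j)-1)}{2D_j}\Big),
\qquad\chi_p=\frac1N\sum_ss^pn_s .
\end{equation}
Thus $\Delta_N\le\frac12\langle|L/\langle L\rangle-1|\rangle$. Since $0<L\le1$, it suffices to show that $L$ converges in probability to a positive constant.

A merger of masses $i$ and $j$ raises $N\chi_2$ by $2ij$ and $N\chi_3$ by $3ij(i+j)$. The drift of $\chi_2$ is therefore
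\begin{equation}\label{chi2}
(A+\chi_2)^2-N^{-2}\sum_ss^2(A+s)^2n_s ,
\end{equation}
and the drift of $\chi_3$ is at most $3(A+1)(A+\chi_2)\chi_3$. The martingale part of $\chi_2$ gains variance at a rate of at most $2(A\chi_2+\chi_3)^2/N$.

Let $\chi$ solve $\dot\chi=(A+\chi)^2$ with $\chi(0)=1$. It is finite for $\tau<1/(A+1)$. Fix $T<1/(A+1)$, and stop the process at time $T$, or earlier if $\chi_2>\chi(T)+1$ or $\chi_3>N^{1/4}$. By Gronwall's lemma, the stopped $\chi_3$ has a bounded mean. The condition on $\chi_3$ is therefore met with probability $O(N^{-1/4})$.

Before stopping, $\sum_ss^4n_s\le(N\chi_3)^{4/3}\le N^{5/3}$, so the last term of Eq.~(\ref{chi2}) is $O(N^{-1/3})$. The stopped martingale has variance $O(N^{-1/2})$. Doob's inequality and Gronwall's lemma now show that the stopped $\chi_2$ stays within $o(1)$ of $\chi$ in probability. Hence the probability of stopping before $T$ tends to zero, and $\chi_2\to\chi$ uniformly on $[0,T]$ in probability.

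Up to the same stopping time, the drift of $\kappa$ is $-\frac12(A\kappa+1)^2+O(1/N)$, and its martingale part has variance $O(1/N)$. So $\kappa$ converges uniformly to the solution of $\dot\kappa=-\frac12(A\kappa+1)^2$ with $\kappa(0)=1$. This solution decreases strictly and reaches $1-\theta_c$ at $\tau=1/(A+1)$.

For $\theta<\theta_c$ we can thus choose $T$ so that step $t$ occurs before $T$ with probability tending to one. Uniformly in $j\le t$, the value $\chi_2(j)$ then approaches a bounded continuous function of $j/N$, and $D_j/N^2$ approaches $\frac12[A(1-j/N)+1]^2$. By Eq.~(\ref{L}), $\ln L$ is asymptotically a Riemann sum and converges in probability to a finite constant. This proves Eq.~(\ref{pre}).

\subsection*{Uncorrected distribution after gel point}

Put $\xi_s=\omega_s/s!$, $F(x)=\sum_s\xi_sx^s$ and $H=xF'+AF$. Equation~(\ref{omega}) reads $xF'-F=H^2/2$. It follows that
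\begin{equation}
(A+1)F=H-\tfrac12H^2,\qquad(1-H)\,xH'=H+\tfrac12AH^2 ,
\end{equation}
the second relation being the one solved in \cite{Lepek20}. The inverse function $x(H)$ is analytic, has a positive derivative on $[0,1)$, and has zero derivative at $H=1$. The coefficients of $H(x)$ are positive, so by Pringsheim's theorem its radius of convergence is $x_c=x(1)$. At that point,
\begin{equation}\label{crit}
F(x_c)=\frac1{2(A+1)},\qquad\frac{x_cF'(x_c)}{F(x_c)}=A+2 .
\end{equation}

Under $P_t^{\rm B}$, the $k$ cluster masses in random order have probability proportional to $\prod_i\xi_{s_i}$, subject to $\sum_is_i=N$. We use the following result on such random allocations (Theorem 11.4 of \cite{Janson}, with masses shifted by one). If $k\to\infty$ and $N/k$ tends to a finite limit larger than $x_cF'(x_c)/F(x_c)$, then $n_s/k\to\xi_sx_c^s/F(x_c)$ in probability. For $\theta>\theta_c$ this gives
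\begin{equation}\label{bellpost}
\frac{n_1}{N}\to(1-\theta)\frac{x_c}{F(x_c)}\qquad\text{in probability under }P_t^{\rm B}.
\end{equation}

For the true process we use the standard compactness argument for the rate equations \cite{Norris,Fournier}. For fixed $s$, the drift of $y_s=n_s/N$ is bounded and equals, up to $O(1/N)$, the right--hand side of
\begin{equation}\label{rate}
\dot y_s=\frac12\sum_{h=1}^{s-1}K(h,s-h)\,y_hy_{s-h}-(A+s)(A\kappa+1)\,y_s .
\end{equation}
The martingale part has variance $O(1/N)$, since there are fewer than $N$ jumps, each of size at most $2/N$. Moreover, $0\le\kappa-\sum_{s\le s_0}y_s\le1/s_0$ for every $s_0$. The total merger rate is at least $(k-1)/2$, so the time of step $t$ has a bounded mean.

Every subsequence of $N$ therefore has a further subsequence along which the paths and this time converge jointly in distribution. The limiting paths are continuous and solve Eq.~(\ref{rate}) with $y_s(0)=\delta_{s,1}$ and $\kappa=\sum_sy_s$. The limiting time $\tau_*$ is finite and satisfies $\kappa(\tau_*)=1-\theta$, so it is positive.

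Given $\kappa(\tau)$, Eq.~(\ref{rate}) can be solved successively in $s$. Let $J=\int_0^\tau(A\kappa+1)\,d\tau'$ and $U=\int_0^\tau e^{-AJ}d\tau'$. By Eq.~(\ref{omega}), the solution for $\tau>0$ is
\begin{equation}
y_s=\alpha\,\xi_sx^s,\qquad\alpha=\frac{e^{-AJ}}{U},\qquad x=Ue^{-J}.
\end{equation}
Since $\kappa=\alpha F(x)$ is finite, $x\le x_c$ at all times. The function $x(\tau)$ is continuously differentiable, with
\begin{equation}
\frac{\dot x}{x}=\frac{\kappa}{F(x)}-A\kappa-1 .
\end{equation}

Suppose that $x(\tau_*)=x_c$. Then $\tau_*$ is an interior maximum of $x$, so $\dot x(\tau_*)=0$. But Eq.~(\ref{crit}) gives $\dot x/x=(A+2)(1-\theta)-1<0$ there, a contradiction. Hence $x(\tau_*)<x_c$. As $F(x)/x$ is strictly increasing, we have almost surely
\begin{equation}
y_1(\tau_*)=(1-\theta)\frac{x(\tau_*)}{F(x(\tau_*))}>(1-\theta)\frac{x_c}{F(x_c)} .
\end{equation}

Every subsequential limit of $n_1/N$ under $P_t$ thus lies almost surely strictly above the constant in Eq.~(\ref{bellpost}). The events $\{n_1/N>(1-\theta)x_c/F(x_c)+\epsilon\}$, with small $\epsilon>0$, then separate the two distributions, and $\Delta_N\to1$. Since $0\le n_1/N\le1$, the means converge along the same subsequences, which gives the second part of Eq.~(\ref{post}).

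\begin{thebibliography}{99}

\bibitem{Aldous} D. J. Aldous, Bernoulli \textbf{5}, 3 (1999).

\bibitem{Stockmayer} W. H. Stockmayer, J. Chem. Phys. \textbf{11}, 45 (1943).

\bibitem{Spouge} J. L. Spouge, J. Phys. A \textbf{16}, 767 (1983).

\bibitem{ZiffStell} R. M. Ziff and G. Stell, J. Chem. Phys. \textbf{73}, 3492 (1980).

\bibitem{Norris} J. R. Norris, Commun. Math. Phys. \textbf{209}, 407 (2000).

\bibitem{Fournier} N. Fournier and Ph. Lauren\c{c}ot, \textit{Marcus--Lushnikov processes, Smoluchowski's and Flory's models}, arXiv:0706.2057.

\bibitem{vanDongen} P. G. J. van Dongen and M. H. Ernst, J. Stat. Phys. \textbf{49}, 879 (1987).

\bibitem{Kolokoltsov} V. Kolokoltsov, \textit{The central limit theorem for the Smoluchovski coagulation model}, arXiv:0708.0329.

\bibitem{Marcus} A. H. Marcus, Technometrics \textbf{10}, 133 (1968).

\bibitem{Lushnikov78} A. A. Lushnikov, J. Colloid Interface Sci. \textbf{65}, 276 (1978).

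\bibitem{Hendriks} E. M. Hendriks, J. L. Spouge, M. Eibl, and M. Schreckenberg, Z. Phys. B \textbf{58}, 219 (1985).

\bibitem{Berestycki} N. Berestycki and J. Pitman, J. Stat. Phys. \textbf{127}, 381 (2007).

\bibitem{Buffet} E. Buffet and J. V. Pul\'e, J. Stat. Phys. \textbf{58}, 1041 (1990).

\bibitem{Lushnikov04} A. A. Lushnikov, Phys. Rev. Lett. \textbf{93}, 198302 (2004).

\bibitem{Fronczak19} A. Fronczak \textit{et al.}, \textit{Coagulation with product kernel and arbitrary initial conditions: Exact kinetics within the Marcus--Lushnikov framework}, arXiv:1809.04172.

\bibitem{Goutham} R. Goutham, R. Rajesh, V. Subashri, and O. Zaboronski, \textit{Probabilities of rare events in product kernel aggregation: An exact formula and phase diagram}, arXiv:2602.04363.

\bibitem{Granovsky} B. L. Granovsky and A. V. Kryvoshaev, J. Appl. Probab. \textbf{49}, 612 (2012).

\bibitem{Fronczak18} A. Fronczak, A. Chmiel, and P. Fronczak, Phys. Rev. E \textbf{97}, 022126 (2018).

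\bibitem{Lepek19} M. \L epek \textit{et al.}, \textit{Exact combinatorial approach to finite coagulating systems through recursive equations}, arXiv:1809.07239.

\bibitem{Lepek20} M. \L epek, A. Fronczak, and P. Fronczak, \textit{Coalescense with arbitrary--parameter kernels and monodisperse initial conditions: A study within combinatorial framework}, arXiv:2011.01721.

\bibitem{Leyvraz} F. Leyvraz, \textit{Rate equation limit for a combinatorial solution of a stochastic aggregation model}, arXiv:2204.11983.

\bibitem{MartinYeo} J. Martin and D. Yeo, \textit{Critical random forests}, arXiv:1709.07514.

\bibitem{Contat} A. Contat and N. Curien, \textit{Parking on Cayley trees and frozen Erd\H{o}s--R\'enyi}, arXiv:2107.02116.

\bibitem{Janson} S. Janson, Probab. Surv. \textbf{9}, 103 (2012).

\end{thebibliography}

\end{document}
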